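\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\as}{\alpha_s}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ord}{{\cal O}}
\newcommand{\Ab}{\mathcal{A}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\begin{center}
{\Large \bf Exact relations between lepton directions and the\\[1mm] transverse momentum of electro-weak bosons}

\vspace*{2cm}
{\bf Abstract}
\end{center}
\begin{quote}
The Drell-Yan variable $\phi^*$ is built from lepton directions, and its standard relation to the boson transverse momentum $Q_T$ holds only for $Q_T\ll M$. We replace that relation with one that is exact in $Q_T/M$ and valid to all orders in QCD. We construct event weights, which depend only on the lepton separations $\Delta\eta$ and $\Delta\phi$, whose average is the impact-parameter transform of the $Q_T/M$ spectrum plus one explicit term proportional to the Lam-Tung combination $A_0-A_2$. That term vanishes through $\ord(\as)$. The weights are bounded uniformly in the impact parameter. They can be confined to central decays, so that no acceptance correction is needed. We also introduce a single angular variable whose distribution can be inverted in closed form. Finally, we determine all the information contained in $\Delta\eta$ and $\Delta\phi$, and prove that no analysis of lepton directions can remove the last polarisation term.
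\end{quote}
\end{titlepage}

\section{Introduction} \label{sec:intro}

Drell-Yan lepton pairs~\cite{DY} provide some of the most precise tests of QCD at hadron colliders. Their transverse momentum $Q_T$ measures the recoil against initial-state radiation. When it is much smaller than the pair mass $M$, logarithms of $Q_T/M$ are resummed in the space of the impact parameter $b$~\cite{CSS}. Predictions have now reached approximate N$^4$LL accuracy~\cite{NC,CCF,BMT,Assi}. The central object of such calculations, summed over a window in $M$ at fixed $\tau=bM$, is
\beq \label{W}
W(\tau)=\int \dd\sigma\, J_0(\tau Q_T/M).
\eeq

Detectors measure the directions of the leptons much better than their momenta. This led to the variable~\cite{WV,BRVWW}
\beq \label{phistar}
\phi^*=\frac{\tan[(\pi-|\Delta\phi|)/2]}{\cosh(\Delta\eta/2)},
\eeq
where $\Delta\phi$ and $\Delta\eta$ are the separations of the leptons in azimuth and pseudo-rapidity. It has been measured at the Tevatron~\cite{D0} and at the LHC~\cite{ATLASphi}. For $Q_T\ll M$ it behaves as one Cartesian component of $\underline{Q}_T/M$. The resummation of Refs.~\cite{BDD,BDMT}, reviewed by Marzani~\cite{Marzani}, accordingly rests on
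\beq \label{old}
\frac{\dd\sigma}{\dd\phi^*}\simeq\frac{2}{\pi}\int_0^\infty \dd\tau\,\cos(\tau\phi^*)\,W(\tau),
\qquad\text{i.e.}\qquad
\int\dd\sigma\,\cos(\tau\phi^*)\simeq W(\tau).
\eeq
This relation is modified by powers of $Q_T/M$, by the polarisation of the boson and by cuts on the leptons.

Later work has raised the accuracy for $\phi^*$ to N$^3$LL~\cite{Bizon}. Ebert, Michel, Stewart and Tackmann~\cite{EMST} kept the leptonic phase space exact and so resummed the linear power corrections caused by cuts. The acoplanarity has recently been computed at approximate N$^4$LL$'$~\cite{Assi}. These calculations start from a prediction for boson production and integrate numerically over the decay.

The opposite step, from measured directions to the $Q_T$ spectrum, was considered by Boonekamp and Schott~\cite{BS}, whose work is the closest to ours. They fitted a three-parameter spectrum to the $\Delta\phi$ distribution, using a Monte Carlo response matrix with a given boson polarisation. They left open the analytic calculation of the response, the use of the lepton pseudo-rapidities, and the uncertainty due to polarisation. The spectrum has since been measured in the full lepton phase space together with the polarisation~\cite{ATLASfull}, but with the use of lepton momenta.

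In this paper we solve the inverse problem analytically. Our main result is a weight $K_\tau(\Delta\eta,\Delta\phi)$ for which
\beq \label{main}
\boxed{\;\int\dd\sigma\,K_\tau=W(\tau)+\frac16\int\dd\sigma\,(A_0-A_2)\,\big[J_4(z)-2J_2(z)\big],\qquad z=\frac{\tau Q_T}{M}.\;}
\eeq
Here $A_0$ and $A_2$ are the usual angular coefficients. No expansion in $\as$ or $Q_T/M$ is made, and no factorisation theorem is used. The weight is bounded independently of $\tau$, and it can be made to vanish on every decay that would fail the lepton cuts. We also show that the last term can be traded for other polarisation terms but cannot be eliminated. To our knowledge these results are new.

\section{The lepton directions at finite $Q_T$} \label{sec:kin}

We consider massless leptons produced through a single $Z/\gamma^*$, before QED radiation. Let $u=Q_T^2/M^2$ and let $Y$ be the boson rapidity. Events may be selected in any way that depends only on $(u,Y,M)$, and we assume that the selection implies $u\le U$ for some finite $U$. Let $\vec n=(\sin\theta\cos\varphi,\sin\theta\sin\varphi,\cos\theta)$ be the direction of the first lepton in the Collins-Soper frame~\cite{CS}, with the $z$ axis oriented by a fixed beam.

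Because the boson has spin one, the decay distribution is described by eight coefficients $A_0,\dots,A_7$~\cite{Mirkes}. With $f=\dd\sigma/\dd u$ and $f_i=A_if$, the standard decomposition reads
\beq \label{ang}
\frac{\dd\sigma}{\dd u\,\dd\Omega}=\frac{3}{16\pi}\Big[N+2f_1n_xn_z+f_3n_x+f_4n_z+2f_5n_xn_y+2f_6n_yn_z+f_7n_y\Big],
\eeq
where $N=w_xn_x^2+w_yn_y^2+w_zn_z^2$ and
\beq \label{w}
w_x=f+\frac{f_0+f_2}{2},\qquad w_y=f+\frac{f_0-f_2}{2},\qquad w_z=2f-f_0 .
\eeq
Note that $w_x+w_y+w_z=4f$. Our only assumption about QCD is that $f$ and the $f_i$ are integrable on $[0,U]$.

The combination $f_{\rm LT}=f_0-f_2$ will play a special role. It vanishes through $\ord(\as)$ by the Lam-Tung relation~\cite{LT}. It has been computed through $\ord(\as^3)$~\cite{Gauld} and measured~\cite{ATLASAi,CMSAi}, and it was found in Ref.~\cite{CFRS} to be essentially unaffected by resummation.

It is convenient to trade $|\Delta\eta|$ and $|\Delta\phi|$ for
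\beq \label{ab}
\alpha=\frac{1+\cos\Delta\phi}{\cosh\Delta\eta-\cos\Delta\phi},\qquad
\beta=\frac{1-\cos\Delta\phi}{\cosh\Delta\eta-\cos\Delta\phi}.
\eeq
If $l_{T1}$ and $l_{T2}$ are the lepton transverse momenta, then $M^2=2l_{T1}l_{T2}(\cosh\Delta\eta-\cos\Delta\phi)$ and $Q_T^2=l_{T1}^2+l_{T2}^2+2l_{T1}l_{T2}\cos\Delta\phi$. Therefore
\beq \label{lT}
u-\alpha=\frac{(l_{T1}-l_{T2})^2}{M^2},\qquad u+\beta=\frac{(l_{T1}+l_{T2})^2}{M^2}.
\eeq
Thus $\sqrt\alpha$ is the smallest value of $Q_T/M$ compatible with the observed directions.

Next we relate $(\alpha,\beta)$ to $\vec n$. In the frame where $Y=0$ and $\underline{Q}_T$ lies along $x$, the lepton four-momenta are
\beq \label{mom}
l_{1,2}=\tfrac12\big(M_T\pm Q_Tn_x,\;Q_T\pm M_Tn_x,\;\pm Mn_y,\;\pm Mn_z\big),\qquad M_T^2=M^2+Q_T^2.
\eeq
They give the familiar relations
\beq \label{CSrel}
l_{T1}^2-l_{T2}^2=Q_TM_Tn_x,\quad 2l_{T1}l_{T2}|\sin\Delta\phi|=Q_TM|n_y|,\quad 2l_{T1}l_{T2}\sinh\Delta\eta=MM_Tn_z,
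\eeq
which in our variables become
\beq \label{n}
n_x^2=\frac{D}{u(1+u)},\qquad n_y^2=\frac{\alpha\beta}{u},\qquad n_z^2=\frac{(1+\alpha)(1-\beta)}{1+u},\qquad D\equiv(u-\alpha)(u+\beta).
\eeq
At fixed $u$, the rectangle $0<\alpha<u$, $0<\beta<1$ covers each octant of the sphere once. We have $\dd\Omega=\dd n_y\dd n_z/|n_x|$ and $|\partial(n_y^2,n_z^2)/\partial(\alpha,\beta)|=(\alpha+\beta)/[u(1+u)]$. In each octant, therefore,
\beq \label{measure}
\dd\Omega=\frac{j(\alpha,\beta)}{4\sqrt D}\,\dd\alpha\,\dd\beta,\qquad
j(\alpha,\beta)=\frac{\alpha+\beta}{\sqrt{\alpha\beta(1+\alpha)(1-\beta)}} .
\eeq
We shall also use the following consequence of Eq.~(\ref{n}), where the derivative is taken at fixed $\alpha$ and $\beta$:
\beq \label{dD}
\partial_uD=2u-\alpha+\beta=(1+2u)\,n_x^2+(1+u)\,n_y^2+u\,n_z^2 .
\eeq

The signs of $\sin\Delta\phi$ and $\Delta\eta$ fix those of $n_y$ and $n_z$. The sign of $n_x$ is that of $l_{T1}-l_{T2}$ and is not observed. Summing over it, we obtain the exact distribution for each choice of the two observed signs:
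\beq \label{forward}
\frac{\dd\sigma}{\dd\alpha\,\dd\beta}=\frac{3\,j(\alpha,\beta)}{32\pi}\int_\alpha^U\frac{\dd u}{\sqrt{(u-\alpha)(u+\beta)}}\Big[N+f_4n_z+2f_6n_yn_z+f_7n_y\Big].
\eeq

We can now see why Eq.~(\ref{old}) is not exact, even without cuts. Eq.~(\ref{phistar}) gives $\phi^{*2}=\alpha(\alpha+\beta)/[\beta(1+\alpha)]$, so $\phi^*\ge\sqrt\alpha$, with $\phi^*/\sqrt\alpha\to1$ as $\alpha\to0$. By dominated convergence, bosons with a given $u>0$ contribute to the cross-section for $\phi^*<\epsilon$ the amount
\beq \label{plateau}
\frac{3\epsilon}{4\pi\sqrt u\,(1+u)}\int_0^1\dd\beta\,\sqrt{\frac{\beta}{(1-\beta)(u+\beta)}}\,\big[w_x(u+\beta)+w_z(1-\beta)\big]+o(\epsilon).
\eeq
Eq.~(\ref{old}) would give $2\epsilon f/(\pi\sqrt u)$ instead. The two agree as $u\to0$ if $A_0=A_2=0$, but at large $u$ Eq.~(\ref{plateau}) behaves as $3\epsilon w_x/(8u)$. Events with a hard recoil thus violate Eq.~(\ref{old}) already at $\ord(\as)$ and at the first power of $\epsilon$.

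\section{From lepton directions to impact-parameter space} \label{sec:weights}

\subsection{Lepton cuts} \label{sec:cuts}

We are going to use only events with $\beta\ge\beta_0$, where $0<\beta_0<1$ can be chosen freely. Eq.~(\ref{lT}) shows that the softer lepton has $2l_T/M=\sqrt{u+\beta}-\sqrt{u-\alpha}$. Eqs.~(\ref{mom}) and~(\ref{n}) give $|\sinh(\eta_i-Y)|=M|n_z|/(2l_{Ti})$ and $n_z^2\le1-\beta$. Hence both leptons satisfy
\beq \label{cuts}
l_{Ti}\ge\frac M2\Big(\sqrt{U+\beta_0}-\sqrt U\Big),\qquad
|\sinh(\eta_i-Y)|\le\frac{\sqrt{1-\beta_0}}{\sqrt{U+\beta_0}-\sqrt U}.
\eeq
For example, take $\beta_0=3/4$ and select bosons with $Q_T/M<0.4$, $M>80$~GeV and $|Y|<1.5$. Then $l_{Ti}>22$~GeV and $|\eta_i|<2.32$, so the cuts $l_T>20$~GeV and $|\eta|<2.4$ of Ref.~\cite{ATLASphi} are always passed. A weight that vanishes for $\beta<\beta_0$ then has the same integral with and without these cuts.

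\subsection{The response of a weight} \label{sec:response}

To a bounded weight $K(\alpha,\beta)$ we associate two functions of $u$:
\beq \label{EH}
E(u)=\frac{3}{16\pi}\int\dd\Omega\,K,\qquad H(u)=\frac{3}{16\pi}\int\dd\Omega\,K\,D .
\eeq
By Eq.~(\ref{measure}), the integrand of $H$ depends on $u$ only through $\sqrt D$, which vanishes at the end point $\alpha=u$. It follows that $2H'=\frac{3}{16\pi}\int\dd\Omega\,K\,\partial_uD$. Moreover,
\beq \label{Ndec}
N=\big[(1+u)w_z-uw_y\big]+\big[w_x-(1+u)w_y+uw_z\big]\frac{D}{u(1+u)}+(w_y-w_z)\,\partial_uD .
\eeq
This is checked by inserting $1=n_x^2+n_y^2+n_z^2$ and Eq.~(\ref{dD}), and comparing the coefficients of each $n_i^2$. All the other terms in Eq.~(\ref{ang}) are odd in some component of $\vec n$ and integrate to zero. Therefore
\beq \label{master}
\int\dd\sigma\,K=\int_0^U\dd u\,\Big[w_x\,\frac{H}{u(1+u)}+w_y\Big(2H'-uE-\frac Hu\Big)+w_z\Big((1+u)E+\frac{H}{1+u}-2H'\Big)\Big].
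\eeq
The average of any weight is thus fixed by $E$ and $H$. We show next that these two functions can be prescribed independently.

\subsection{Construction of the weights} \label{sec:construction}

For a bounded function $k$ on $[0,U]$, with $\|k\|=\sup|k|$, we define
\beq \label{A}
(\Ab k)(u)=\frac1\pi\int_0^u\frac{k(\alpha)\,\dd\alpha}{\sqrt{\alpha(u-\alpha)}}=\frac2\pi\int_0^{\pi/2}\dd\psi\,k(u\sin^2\psi).
\eeq
This is the azimuthal average of $k(Q_1^2/M^2)$, where $Q_1$ is the component of $\underline Q_T$ along a fixed laboratory axis. The ratio $|Q_1|/M$ is the ideal variable for which Eq.~(\ref{old}) would be exact.

We call $F$ \emph{admissible} if $F=\Ab k$ with $k$ bounded, and we then write $k=\widehat F$. Three operations preserve admissibility. For $0<r\le1$ and a continuously differentiable function $g$, they act on $\widehat F$ as follows:
\begin{align}
F(ru)\;&\longleftrightarrow\;k(r\alpha), \label{ruleA}\\
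\int_0^u\dd u'\,F(u')\;&\longleftrightarrow\;\sqrt\alpha\int_0^\alpha\frac{\dd\alpha'}{\sqrt{\alpha'}}\,k(\alpha'), \label{ruleB}\\
g(u)F(u)\;&\longleftrightarrow\;g(\alpha)k(\alpha)+\sqrt\alpha\int_0^\alpha\frac{\dd\alpha'}{\sqrt{\alpha'}}\,k(\alpha')\,\partial_\alpha\bar g(\alpha,\alpha'), \label{ruleC}
\end{align}
where
\beq
\bar g(\alpha,\alpha')=\frac1\pi\int_0^1\frac{\dd t}{\sqrt{t(1-t)}}\;g\big(\alpha'+t(\alpha-\alpha')\big).
\eeq

The first rule is immediate. For the other two, let $(Iv)(u)=\int_0^u\dd\alpha\,v(\alpha)/\sqrt{u-\alpha}$ be Abel's operator, so that $\pi\Ab k=I[k/\sqrt\alpha]$. Since $I^2v=\pi\int_0^uv$, the operator $I$ is injective and commutes with integration from the origin. This proves Eq.~(\ref{ruleB}). Exchanging the order of integration, we also find
\beq
I[gF](\alpha)=\int_0^\alpha\frac{\dd\alpha'}{\sqrt{\alpha'}}\,k(\alpha')\,\bar g(\alpha,\alpha').
\eeq
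This function vanishes at $\alpha=0$, and its derivative is $\tilde k/\sqrt\alpha$, where $\tilde k$ is the right-hand side of Eq.~(\ref{ruleC}). It therefore equals $I[\Ab\tilde k]$, and injectivity gives $gF=\Ab\tilde k$.

Because $|\partial_\alpha\bar g|\le\|g'\|/2$, the three operations increase $\|k\|$ at most by the factors
\beq \label{norms}
1,\qquad 2U,\qquad \|g\|+U\|g'\| ,
\eeq
respectively. No derivative of $k$ appears in them. This is what will keep the weights bounded at large $\tau$.

We now write the weight as
\beq \label{Kkappa}
K(\alpha,\beta)=\frac83\,\frac{\sqrt{\beta(1-\beta)(1+\alpha)}}{\alpha+\beta}\;\kappa(\alpha,\beta),
\eeq
and set $\nu(u,\beta)=\frac12\int_0^u\dd u'\,(\Ab\kappa)(u',\beta)$, with $\Ab$ acting at fixed $\beta$. Summing Eq.~(\ref{measure}) over the eight octants, Eq.~(\ref{EH}) becomes
\beq \label{EHnu}
E=\int_0^1\dd\beta\,\frac{2\,\partial_u\nu}{\sqrt{u+\beta}},\qquad H=\int_0^1\dd\beta\,\sqrt{u+\beta}\;\nu .
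\eeq

Suppose that $E$ and $H'$ are given admissible functions and that $H(0)=0$. Two values $\beta_1<\beta_2$ in $[\beta_0,1]$ are enough to solve Eq.~(\ref{EHnu}). Let $r_i=u+\beta_i$ and $\rho=\sqrt{r_1r_2}$, and define
\beq \label{sol}
m=\frac{1}{2\rho}\int_0^u\dd u'\Big(\rho E+\frac H\rho\Big),\qquad
\nu_1=\frac{\sqrt{r_1}\,(r_2m-H)}{\beta_2-\beta_1},\qquad
\nu_2=\frac{\sqrt{r_2}\,(H-r_1m)}{\beta_2-\beta_1}.
\eeq
Then $\nu_i(0)=0$, and direct substitution gives
\beq
\sum_i r_i^{1/2}\nu_i=H,\qquad \sum_i r_i^{-1/2}\nu_i=m,\qquad \sum_i r_i^{-3/2}\nu_i=\frac{(r_1+r_2)m-H}{\rho^2}.
\eeq
The first relation is the required condition on $H$. Differentiating the second and using the third, together with $\rho'=(r_1+r_2)/(2\rho)$, we obtain the condition on $E$:
\beq
\sum_i\frac{2\nu_i'}{\sqrt{r_i}}=2m'+\frac{(r_1+r_2)m-H}{\rho^2}=\frac{2(\rho m)'}{\rho}-\frac{H}{\rho^2}=E .
\eeq

Since $m'=E/2+H/(2\rho^2)-m\rho'/\rho$, each $\nu_i'$ is obtained from $E$ and $H'$ by finitely many integrations and multiplications by smooth functions. It is therefore admissible, and Eqs.~(\ref{ruleB}) and~(\ref{ruleC}) give
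\beq
\kappa_i(\alpha;\beta_1,\beta_2)=2\,\widehat{\nu_i'}(\alpha)
\eeq
by quadratures.

To obtain an ordinary function of $\beta$, we average over $\beta_1$ and $\beta_2$. Choose two disjoint closed intervals $B_1,B_2\subset[\beta_0,1]$ of non-zero length, with $B_1$ to the left of $B_2$, and set
\beq \label{kappa}
\kappa(\alpha,\beta)=\frac{1}{|B_1||B_2|}\times
\begin{cases}
\int_{B_2}\dd\beta_2\,\kappa_1(\alpha;\beta,\beta_2), & \beta\in B_1,\\[1mm]
\int_{B_1}\dd\beta_1\,\kappa_2(\alpha;\beta_1,\beta), & \beta\in B_2,\\[1mm]
0, & \text{otherwise}.
\end{cases}
\eeq
Eq.~(\ref{EHnu}) is linear, so the averaged weight has the same $E$ and $H$. We have $r_i\ge\beta_0>0$, and $\beta_2-\beta_1$ is at least the gap between the intervals. All the multiplying functions and their derivatives are thus bounded uniformly in $\beta_1$ and $\beta_2$, and so is the prefactor in Eq.~(\ref{Kkappa}). Eq.~(\ref{norms}) then gives
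\beq \label{bound0}
\sup|K|\le C_0\,\big(\|\widehat E\|+\|\widehat{H'}\|\big),
\eeq
with $C_0$ depending only on $U$, $B_1$ and $B_2$.

\subsection{The exact relation} \label{sec:exact}

Let $k$ be any bounded function and let $F=\Ab k$. We choose
\beq \label{choice1}
T(u)=\frac12\int_0^1\dd r\,r\,F(ru),\qquad E=F-T,\qquad H=u(1+u)\,T .
\eeq
From $(u^2T)'=uF/2$ we have $uT'=F/2-2T$, and hence $H'=(1+u)F/2-T$. By Eqs.~(\ref{ruleA}) and~(\ref{ruleC}), $E$ and $H'$ are admissible, with norms bounded by a multiple of $\|k\|$. We call the resulting weight $K[k]$.

With this choice the square bracket in Eq.~(\ref{master}) reduces to $T(w_x+w_z)+(F-3T)w_y$. Inserting $w_y=f+f_{\rm LT}/2$ and $w_x+w_z=3f-f_{\rm LT}/2$, we arrive at our general result. \emph{For every bounded $k$, the weight $K[k]$ vanishes for $\beta<\beta_0$ and satisfies}
\beq \label{general}
\int\dd\sigma\,K[k]=\int\dd\sigma\,k\Big(\frac{Q_1^2}{M^2}\Big)+\int_0^U\dd u\,\Big(\frac F2-2T\Big)f_{\rm LT},\qquad \sup\big|K[k]\big|\le C\,\|k\|,
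\eeq
\emph{where $C$ depends only on $U$, $B_1$ and $B_2$.}

The right-hand side refers to the full decay phase space of the selected bosons, while the left-hand side can be measured inside the lepton cuts. The last integral is at most $\|k\|\int_0^U\dd u\,|f_{\rm LT}|$ in absolute value. In particular, the violation of the Lam-Tung relation at $u>U$ does not enter.

For $k=\cos(\tau\sqrt\alpha)$ we have $F=J_0(z)$ and $T=J_1(z)/z-2J_2(z)/z^2$, with $z=\tau\sqrt u$. The Bessel recurrence relation gives
\beq
\frac F2-2T=\frac{J_3(z)}{z}-\frac{J_2(z)}{2}=\frac{J_4(z)-2J_2(z)}{6}.
\eeq
This proves Eq.~(\ref{main}), with $K_\tau=K[\cos(\tau\sqrt\alpha)]$ and $|K_\tau|\le C$ for all $\tau$. For an integrated luminosity $\mathcal L$, the variance of the measured left-hand side is at most $C^2\sigma/\mathcal L$. As for $\cos(\tau\phi^*)$, it does not grow with the impact parameter. The bound does deteriorate when the intervals $B_i$ are narrow or close together.

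For $k=\Theta(a^2-\alpha)$, the first term on the right of Eq.~(\ref{general}) is
\beq
\sigma\big(|Q_1|/M<a\big)=\frac2\pi\int_0^\infty\frac{\dd\tau}{\tau}\,\sin(\tau a)\,W(\tau),
\eeq
which is the integrated form of Eq.~(\ref{old}). Our derivation is an identity for the decay integral at each $u$. A calculation of $f$ and $f_{\rm LT}$ therefore carries over to the weighted cross-sections with no loss of accuracy. In particular, this applies to the spectra of Refs.~\cite{NC,CCF,BMT,Assi}.

The weights have a simple form at small $\alpha$. Let $\widehat T(\alpha)=\frac12\int_0^1\dd r\,r\,k(r\alpha)$. Up to terms of order $\alpha\|k\|$, Eqs.~(\ref{ruleB}), (\ref{ruleC}) and~(\ref{sol}) give
\beq
\kappa_1=\frac{\sqrt{\beta_1}\,\big[(2-\beta_2)\widehat T-(1-\beta_2)k\big]}{\beta_2-\beta_1},\qquad
\kappa_2=\frac{\sqrt{\beta_2}\,\big[(1-\beta_1)k-(2-\beta_1)\widehat T\big]}{\beta_2-\beta_1}.
\eeq

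A second choice of $E$ and $H$ is useful in the non-perturbative region. There $A_2$ can receive a Boer-Mulders contribution~\cite{Boer} that is not suppressed by $Q_T/M$, whereas $A_0$ is power suppressed~\cite{EMST}. We take
\beq \label{choice2}
\widetilde T(u)=\frac{1}{4(1+u)}\int_0^u\dd u'\,F(u'),\qquad E=\frac F2+\widetilde T,\qquad H=u(1+u)\,\widetilde T .
\eeq
Again $E$ and $H'=(1+u)\widetilde T+uF/4$ are admissible. The bracket in Eq.~(\ref{master}) is now $\widetilde T(w_x+w_y)+(F/2-\widetilde T)w_z$. The resulting weight $\widetilde K[k]$ has the same support and the same type of bound as $K[k]$, and it satisfies
\beq \label{general2}
\int\dd\sigma\,\widetilde K[k]=\int\dd\sigma\,k\Big(\frac{Q_1^2}{M^2}\Big)-\int_0^U\dd u\,\Big(\frac F2-2\widetilde T\Big)f_0 .
\eeq
This relation is exactly independent of $A_2$.

\section{A variable with an elementary inversion} \label{sec:chi}

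When the whole decay phase space is available, the weights can be replaced by the distribution of one variable,
\beq \label{chi}
\chi=\sqrt{\alpha\beta}=\frac{|\sin\Delta\phi|}{\cosh\Delta\eta-\cos\Delta\phi}.
\eeq
At small $Q_T$ it reduces to $\phi^*/\cosh(\Delta\eta/2)$. By Eq.~(\ref{n}), it equals $|n_y|\,Q_T/M$ exactly. Faccioli \emph{et al.}~\cite{Faccioli} observed that the Lam-Tung relation fixes the distribution of $n_y$ to be proportional to $1-n_y^2/3$. The variable $\chi$ allows us to exploit their observation without measuring $n_y$ itself.

Integrating Eq.~(\ref{ang}) around the $y$ axis, we find that $t=|n_y|$ has the density $\frac38[(w_x+w_z)(1-t^2)+2w_yt^2]$ on $[0,1]$. Consequently,
\beq \label{chidist}
p(\chi)\equiv\frac{\dd\sigma}{\dd\chi}=\frac38\int_{\chi^2}^U\frac{\dd u}{\sqrt u}\left[\Big(3-\frac{\chi^2}{u}\Big)f+\frac12\Big(\frac{3\chi^2}{u}-1\Big)f_{\rm LT}\right].
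\eeq
To invert this, we use two elementary identities, valid for $0<s\le1$:
\begin{align}
\frac43\,s\,(3-s^2)+\int_s^1\dd t\,\Big(1-\frac{s^4}{t^4}\Big)(3-t^2)&=\frac83,\\
\frac43\,s\,(3s^2-1)+\int_s^1\dd t\,\Big(1-\frac{s^4}{t^4}\Big)(3t^2-1)&=\frac83\,s^4 .
\end{align}
We set $s=x/\sqrt u$ and $t=\chi/\sqrt u$, multiply the identities by $3f/8$ and $3f_{\rm LT}/16$ respectively, and integrate their sum over $u>x^2$. For $0<x<\sqrt U$ the result is
\beq \label{chiinv}
\sigma\Big(\frac{Q_T}{M}>x\Big)=\frac43\,x\,p(x)+\int_x^{\sqrt U}\dd\chi\,\Big(1-\frac{x^4}{\chi^4}\Big)p(\chi)-\frac{x^4}{2}\int_{x^2}^U\frac{\dd u}{u^2}\,f_{\rm LT}.
\eeq
Up to the Lam-Tung term, the $\chi$ distribution therefore determines the entire $Q_T/M$ spectrum, from the Sudakov peak to the tail.

Eq.~(\ref{chidist}) also provides a cross-check of section~\ref{sec:weights}. It gives $\frac{10}{3}\int\dd\sigma\,\chi^2=\int\dd u\,u\,(f+f_{\rm LT}/6)$. The same combination follows from Eq.~(\ref{general}) with $k=2\alpha$, for which $F=u$ and $T=u/6$.

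\section{The limits of angular measurements} \label{sec:limits}

One polarisation function survives in each of Eqs.~(\ref{general}), (\ref{general2}) and~(\ref{chiinv}). We now show that this is unavoidable. The reason is the following identity, which follows from Eqs.~(\ref{n}) and~(\ref{dD}) for any absolutely continuous $h(u)$:
\beq \label{null}
\sqrt D\;\partial_u\!\left[\frac{4h\sqrt D}{u(1+u)}\right]=4h'\,n_x^2+\frac{2h}{u}\,(n_y^2-n_x^2)+\frac{2h}{1+u}\,(n_z^2-n_x^2).
\eeq

\subsection{The information contained in $\Delta\eta$ and $\Delta\phi$}

Let $S(u)=\int_u^U\dd u'f(u')$, and define
\beq \label{inv}
G_y=2S+u\,w_y,\qquad G_z=2S+(1+u)\,w_z .
\eeq
Eq.~(\ref{null}) with $h=S$, together with $w_x+w_y+w_z=4f$, gives
\beq
\frac{N}{\sqrt D}=\frac{1}{\sqrt D}\left[G_y\,\frac{n_y^2-n_x^2}{u}+G_z\,\frac{n_z^2-n_x^2}{1+u}\right]-\partial_u\!\left[\frac{4S\sqrt D}{u(1+u)}\right].
\eeq
For $\alpha>0$ the total derivative drops out of Eq.~(\ref{forward}), because $D=0$ at $u=\alpha$ and $S=0$ at $u=U$. The distribution of $(\Delta\eta,\Delta\phi)$ thus depends only on $G_y$, $G_z$, $f_4$, $f_6$ and $f_7$.

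Conversely, these five functions are determined by the events with $\beta\ge\beta_0$. Let $P$ be a polynomial with $P(0)=0$. Every polynomial is admissible, since $\Ab$ maps $\alpha^n$ to a positive multiple of $u^n$. In Eq.~(\ref{choice1}) we take $F=4P+2uP'$, so that $T=P$. In Eq.~(\ref{choice2}) we take $F=4[(1+u)P]'$, so that $\widetilde T=P$. Integrating by parts, we find
\begin{align}
\int\dd\sigma\,K&=\int_0^U\dd u\,\big[4Pf+2uP'w_y\big]=2\int_0^U\dd u\,P'\,G_y,\\
\int\dd\sigma\,\widetilde K&=\int_0^U\dd u\,\big[4Pf+2(1+u)P'w_z\big]=2\int_0^U\dd u\,P'\,G_z .
\end{align}
All moments of $G_y$ and $G_z$ on the finite interval $[0,U]$ are therefore measured, and they fix these functions almost everywhere.

The terms in $f_4$, $f_6$ and $f_7$ in Eq.~(\ref{forward}) are separated by their parities in $n_y$ and $n_z$. At fixed $\beta$, each is a known non-zero factor times $\int_\alpha^U\dd u\,v(u)/\sqrt{u-\alpha}$, where $v\sqrt{u+\beta}$ equals $f_4/\sqrt{1+u}$, $f_6/\sqrt{u(1+u)}$ and $f_7/\sqrt u$, respectively. Abel's transform is injective, so these three functions are fixed as well.

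We have proved the following statement. \emph{Two cross-sections of the form~(\ref{ang}) give the same distribution of $(\Delta\eta,\Delta\phi)$ if and only if they have the same $G_y$, $G_z$, $f_4$, $f_6$ and $f_7$. If the two distributions agree for $\beta\ge\beta_0$, they agree everywhere.} In particular, the forward-backward spectrum $A_4\,\dd\sigma/\dd u$ can be recovered from directions with no polarisation term at all.

\subsection{The polarisation term cannot be removed}

One might hope to do better by also using the mean pseudo-rapidity $\bar\eta$ of the leptons, or even the exact value of $M$. To test this, let $f$ and $f_i$ now be differential in $Y$ and $M$ too. Let $h(u,Y,M)$ be smooth, with compact support in the interior of the selected region, and consider the shift
\beq \label{shift}
\delta f=\partial_uh,\qquad \delta w_y=\frac{2h}{u},\qquad \delta w_z=\frac{2h}{1+u},\qquad \delta f_1=\frac{\partial_Yh}{\sqrt u\,(1+u)},
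\eeq
with $\delta w_x=4\delta f-\delta w_y-\delta w_z$ and with $f_3,\dots,f_7$ unchanged.

At fixed directions and fixed $M$, the only remaining variable is $\ell=\frac12\ln(l_{T1}/l_{T2})$. The lepton momenta scale as $e^{\pm\ell}$, so the boson momentum $q$ obeys $\dd q/\dd\ell=l_1-l_2$. From Eq.~(\ref{mom}),
\beq \label{flow}
\frac{\dd u}{\dd\ell}=2\sqrt{u(1+u)}\;n_x=\pm2\sqrt D,\qquad \frac{\dd Y}{\dd\ell}=\frac{n_z}{\sqrt{1+u}} .
\eeq
The difference $Y-\bar\eta$ depends only on $\ell$ and $\Delta\eta$, so trading $Y$ for $\bar\eta$ has unit Jacobian. By Eqs.~(\ref{measure}) and~(\ref{flow}), the distribution of the directions and $M$ is then a fixed kinematic factor times the integral over $\ell$ of the bracket in Eq.~(\ref{ang}). By Eqs.~(\ref{null}) and~(\ref{flow}), the shift changes that bracket by
\beq
\delta N+2\,\delta f_1\,n_xn_z=\frac{\dd}{\dd\ell}\left[\frac{2h\,n_x}{\sqrt{u(1+u)}}\right],
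\eeq
which integrates to zero.

Hence \emph{the shift~(\ref{shift}) leaves the joint distribution of both lepton directions and of $M$ unchanged, while it changes the spectrum by $\partial_uh$.} If the spin density matrix of the boson is continuous and positive definite on the support of $h$, it remains so when $h$ is scaled down sufficiently. Positivity therefore does not remove the ambiguity. Some dynamical information on the polarisation is always needed, and Eq.~(\ref{general}) shows that $f_{\rm LT}$ is enough.

This ambiguity has a known geometrical counterpart. As $\ell$ varies, $q/M$ moves along a geodesic of the hyperbolic space of four-velocities, so the lepton directions measure a geodesic X-ray transform of tensor fields. The shift~(\ref{shift}) is a so-called potential tensor, and such tensors are well known to lie in the kernel of that transform~\cite{Sharafutdinov,GGSU}.

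\section{Conclusions}

We have obtained the exact relation between the directions of Drell-Yan leptons and the distribution of $Q_T/M$, together with its inverse. Eq.~(\ref{main}) replaces the small-$Q_T$ relation that underlies the resummation of $\phi^*$. It has no kinematic power corrections and, in the region of section~\ref{sec:cuts}, no acceptance correction. Its only dependence on polarisation is through $A_0-A_2$, which starts at $\ord(\as^2)$. A second set of weights depends on $A_0$ instead and is free of the Boer-Mulders contribution to $A_2$. The variable $\chi$ gives a closed-form inversion when the full decay phase space is available. We have also proved that no measurement of directions can dispense with polarisation altogether.

These results are kinematic: they do not add a logarithmic order to the calculation of $W(\tau)$. They hold for Born-level leptons, so QED radiation must be corrected for separately. The selection in $M$, $Y$ and $u\le U$ still uses lepton momenta, as the mass window of a $\phi^*$ measurement does, and we have not studied migration across its boundaries. Nor have we optimised the intervals $B_i$ or evaluated the statistical uncertainty numerically. A detector-level study is needed to establish how the method compares in practice with a direct measurement of $Q_T$.

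\end{document}
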